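\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\FF{\mathbb{F}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\title{Central limit theorem for\\ scrambled digital nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat I_m$ be the average of a function $f$ over a $(t,m,s)$-net in base $b$ randomized by Owen's nested scrambling. Loh proved that $\hat I_m$ is asymptotically normal when $t=0$, a condition which excludes the nets of Sobol'. Using multiplicative systems, we prove the central limit theorem for all digital nets with $b^{3t}=o(m)$ and all non-constant $f$ with square integrable mixed first derivatives. For arbitrary nets the error is close in law to a mixture of normal laws, and we give a necessary and sufficient condition for normality. The theorem fails for some non-digital $(2,m,2)$-nets, and the bound on $t$ is optimal for $b=s=2$.
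\end{abstract}

\section*{Introduction}

Let us consider a set $P_m$ of $N=b^m$ points in $[0,1)^s$. It is a \emph{$(t,m,s)$-net in base $b$} if every product of $b$-adic intervals of volume $b^{t-m}$ contains $b^t$ of these points. It is \emph{digital} if $b$ is a prime power and the digits of the points are linear functions of a vector running through $\FF_b^m$. The constructions of Sobol', Niederreiter and Niederreiter--Xing give digital nets in every dimension, with $t$ independent of $m$ (see \cite{Ni,DP}).

Owen \cite{Ow95} introduced a random permutation $\Pi$ of the digits, the \emph{nested scrambling}, which preserves nets and makes each point uniformly distributed. The average
$$\hat I_m=\hat I_m(f)=\frac1N\sum_{a\in P_m}f(\Pi a)$$
is an unbiased estimate of $I=\int f$. For smooth $f$ and fixed $t$, its variance $\sigma_m^2$ is $O(N^{-3}m^{s-1})$ \cite{Ow97b,Ow98}. Confidence intervals for $I$ are usually computed from a few independent copies of $\hat I_m$, as if these copies were Gaussian. This raises the question of the central limit theorem (CLT) for $(\hat I_m-I)/\sigma_m$.

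Loh \cite{Lo} proved it by Stein's method when $t=0$ and $\partial_1\cdots\partial_sf$ is H\"older and not identically zero. Basu and Mukherjee \cite{BM} extended this to geometric nets, again with $t=0$. However, for $m\ge2$, nets with $t=0$ exist only if $s\le b+1$, that is $s\le3$ in base 2. To our knowledge the case $t>0$, which contains the Sobol' points used in practice, has remained open (see the discussions in \cite{LNOT,Ow25}). In this direction Pan and Owen \cite{PO25} give conditions under which the skewness is $O(N^\varepsilon)$. The error need not be asymptotically Gaussian for other randomizations, such as shifted lattices \cite{LMT} or linear scrambling \cite{PO23}. Levin \cite{Le} has a CLT for the local discrepancy of digital sequences, in which the test box is random, whereas for us $f$ is fixed.

Let $\cH$ be the space of functions $f\in L^2([0,1]^s)$ whose weak derivatives $\partial^uf=(\prod_{j\in u}\partial_j)f$, $u\subset\{1,\dots,s\}$, are all in $L^2$. We prove the following result.

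\begin{main}
Let $P_m$ be a digital $(t,m,s)$-net in base $b$, where $t$ is fixed or, more generally, $b^{3t}=o(m)$. For every non-constant $f\in\cH$, we have $\sigma_m>0$ for large $m$, and
$$\frac{\hat I_m-I}{\sigma_m}$$
converges in distribution to $\mathcal N(0,1)$. If $t$ is fixed and the derivatives $\partial^uf$ are bounded, all the moments converge too.
\end{main}

Neither assumption on the net can be removed. Without the digital structure the limit can be a mixture of normal laws, as in the example of Erd\H os and Fortet for lacunary sums (see \cite{Ka}), and this happens already for $t=s=b=2$. We determine exactly the sequences of nets with $b^{3t}=o(m)$ for which the CLT holds. When $2^{3t}$ is of order $m$, the CLT fails for some digital nets in base 2 and dimension 2.

The method comes from the work of Conze, Le Borgne and Roger \cite{CLR} on products of toral automorphisms. They cut a sum into blocks $\zeta_\alpha$ which, by a separation property of their frequencies, form a multiplicative system in the sense of Koml\'os \cite{Ko}. Then $\prod(1+i\theta\zeta_\alpha)$ has expectation 1, and the CLT reduces to the concentration of $\sum\zeta_\alpha^2$. Here the frequencies are the levels of the Haar expansion of $f$. In \cite{CLR} the centered squares of the blocks are orthogonal. This is not true for nets, and we count instead the coincidences between four levels, as in de Jong's theorem on multilinear forms \cite{dJ}.

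Section \ref{prelim} contains the criterion for multiplicative systems and the estimates of the variance. In Section \ref{clt} we approximate the error by a mixture of normal laws and deduce the theorem. Section \ref{general} gives the necessary and sufficient condition and the two counterexamples.

\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{A criterion for multiplicative systems}

\noindent{\bf Notations.} The integers $b\ge2$ and $s\ge1$ are fixed, and $\NN=\{0,1,\dots\}$. The positive constants $c,C$ depend only on $b$, $s$ and their subscripts. A point $x$ is identified with the digits $x_{j,1},x_{j,2},\dots$ of its coordinates $x_j$. The points of $P=P_m$ are counted with multiplicity.

A \emph{frequency} is a pair $\kappa=(u,k)$, where $u$ is a nonempty subset of $\{1,\dots,s\}$ and $k\in\NN^u$. We write $|\kappa|=|k|=\sum_jk_j$. A \emph{box of shape $\kappa$} is the set $B$ of points whose $j$-th coordinate begins with a given word $w_j(B)$ of length $k_j$, for each $j\in u$. If all the $k_j$ are equal to $R$, we call $B$ a \emph{$u$-cube of order $R$}. In a $(t,m,s)$-net, a box with $|k|\le m-t$ contains $b^{m-|k|}$ points.

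\medskip
\noindent{\bf Multiplicative systems.} Random variables form a multiplicative system if every product of distinct ones among them has expectation zero. Martingale differences have this property and keep it when they are stopped. The next lemma is a variant of Lemma 1.1 in \cite{CLR}. The product used in its proof goes back to Salem and Zygmund \cite{SZ}, and the stopping to McLeish \cite{Mc}. We prove it in the appendix.

\begin{lem}\label{komlos}
Let $(\zeta_\alpha)$ be a finite sequence of bounded real martingale differences. Put $Y=\sum\zeta_\alpha^2$ and assume $\EE Y\le A$. Then, for every real $\theta$,
$$\Big|\EE e^{i\theta\sum\zeta_\alpha}-e^{-\frac12\theta^2\EE Y}\Big|\le C_{\theta,A}\Big(\sum_\alpha\EE|\zeta_\alpha|^3+\|Y-\EE Y\|_2\Big).$$
\end{lem}

\subsection{Scrambling (reminders)}

Let $\pi_{j,w}$ be independent uniform permutations of $\{0,\dots,b-1\}$, indexed by the coordinates $j$ and the finite words $w$, including the empty word. The scrambling is defined by
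$$(\Pi x)_{j,n+1}=\pi_{j,w}(x_{j,n+1}),\qquad w=x_{j,1}\cdots x_{j,n}.$$
It permutes the boxes of each shape, and $\Pi x$ is uniform for every $x$. The family $(\pi_{j,w})_{|w|=n}$ is the \emph{layer} $(j,n)$, and $n$ is its \emph{height}. We also regard a frequency $(u,k)$ as the set of layers $\{(j,k_j):j\in u\}$.

On $[0,1)$, let $E_n$ be the conditional expectation given the first $n$ digits. Let $D_\kappa$ be the tensor product of the operators $E_{k_j+1}-E_{k_j}$ for $j\in u$ and $E_0$ for $j\notin u$. The $D_\kappa$ are mutually orthogonal projections and $\varphi-\int\varphi=\sum_\kappa D_\kappa\varphi$.

Let $\nu_j(a,a')$ be the number of common leading digits of $a_j$ and $a'_j$. We set
$$\gamma_n(\nu)=\frac{b\,1_{\nu\ge n+1}-1_{\nu\ge n}}{b-1},\qquad
\Gamma_\kappa=\frac1N\sum_{a,a'\in P}\ \prod_{j\in u}\gamma_{k_j}(\nu_j(a,a')).$$

\begin{lem}[Owen \cite{Ow97a}]\label{owen}
For $\varphi\in L^2$, $\ \Var\hat I_m(\varphi)=N^{-1}\sum_\kappa\Gamma_\kappa\|D_\kappa\varphi\|_2^2$.
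\end{lem}

\begin{proof}
Suppose first that $s=1$ and that $a,a'$ have exactly $\nu$ common leading digits. Given $\Pi a$, the point $\Pi a'$ is uniform among the points which share exactly $\nu$ leading digits with $\Pi a$. The corresponding Markov operator is $(bE_\nu-E_{\nu+1})/(b-1)$, or the identity if $\nu=\infty$. It acts on the range of $E_{n+1}-E_n$ as the scalar $\gamma_n(\nu)$. For general $s$ we take the tensor product of these operators and sum over $a,a'$.
\end{proof}

Let $\chi_n$ be the image of the function $x\mapsto x$ by $E_{n+1}-E_n$. It equals $b^{-n-1}$ times the centered $(n+1)$-th digit, and $\|\chi_n\|_2^2=\beta b^{-2n}$ with $\beta=(1-b^{-2})/12$. We put $\chi_\kappa(x)=\prod_{j\in u}\chi_{k_j}(x_j)$. For $f\in\cH$, let $g_u$ be the integral of $\partial^uf$ with respect to the variables $x_j$, $j\notin u$.

\begin{lem}\label{smooth}
We have $\|D_\kappa f\|_p\le b^{-|k|}\|g_u\|_p$ for $p=2,\infty$. If $g$ is constant on the $u$-cubes of order $R\le\min k_j$, then $g\chi_\kappa$ is in the range of $D_\kappa$ and
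$$\|D_\kappa f-g\chi_\kappa\|_2\le b^{-|k|}\|g_u-g\|_2.$$
\end{lem}

\begin{proof}
In one variable $(E_{n+1}-E_n)f=A_nf'$, where $A_n$ has the kernel $A_n(x,y)=(E_{n+1}-E_n)1_{[y,1)}(x)$. This kernel is bounded by 1 and vanishes unless $x$ and $y$ have the same first $n$ digits. So $A_n$ has norm at most $b^{-n}$ on $L^p$, and it commutes with multiplication by functions of these digits. Moreover $A_n1=\chi_n$. The lemma follows from $D_\kappa f=(\bigotimes_{j\in u}A_{k_j})g_u$.
\end{proof}

For a box $B$ of shape $\kappa$, we define
$$Z_B=\frac1N\sum_{a\in P\cap B}\chi_\kappa(\Pi a).$$
This variable depends only on the permutations $\pi_{j,w_j(B)}$, $j\in u$. It is \emph{centered in each of them}: its mean with respect to one of them, the others being fixed, is zero. In particular the $Z_B$ are pairwise orthogonal.

\begin{lem}\label{moments}
Let $2\le p<\infty$ and fix $u$. For each box $B$ with a shape $(u,k)$, let $X_B$ be a bounded variable which depends only on the $\pi_{j,w}$ with $j\in u$ and $w$ a prefix of $w_j(B)$, and which is centered in each $\pi_{j,w_j(B)}$. Then every finite sum of these variables satisfies
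$$\Big\|\sum X_B\Big\|_p^2\le C_p\sum\|X_B\|_p^2.$$
Every linear combination $Z$ of the variables $Z_B$, of any shapes, satisfies $\|Z\|_p\le C_p\|Z\|_2$.
\end{lem}

\begin{proof}
By the inequalities of Burkholder \cite{Bu} and Minkowski, martingale differences satisfy $\|\sum d_n\|_p^2\le C_p\sum\|d_n\|_p^2$. Take $j\in u$. Reveal the permutations of the other coordinates, then the $\pi_{j,w}$ one at a time, by increasing length of $w$. Grouping the $X_B$ according to $w_j(B)$ gives martingale differences. We apply the inequality, then repeat inside each group with another coordinate. This proves the first assertion.

Since $Z_B$ is a function on a uniform space with $(b!)^{|u|}$ points, we have $\|Z_B\|_p\le C\|Z_B\|_2$. The second assertion follows by orthogonality, as there are fewer than $2^s$ sets $u$. It extends to $L^2$-convergent series by Fatou's lemma.
\end{proof}

\subsection{Size and distribution of the variance}

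Let $\lambda_B$ be the uniform probability on $B$. We associate to the net the measures
$$\rho_\kappa=\sum_{B\text{ of shape }\kappa}\EE(Z_B^2)\,\lambda_B,\qquad\rho_u=\sum_{k\in\NN^u}\rho_{(u,k)},$$
and we denote their masses by $v_\kappa$ and $v_u$. Thus $v_u$ is the variance of $\hat I_m$ for the function $\prod_{j\in u}(x_j-\frac12)$, and $\rho_u$ records where this variance comes from. A direct computation gives
$$\EE Z_B^2=\frac{\beta^{|u|}b^{-2|k|}}{N^2}\sum_{a,a'\in P\cap B}\ \prod_{j\in u}\gamma_{k_j}(\nu_j(a,a')),\qquad
v_\kappa=\frac{\beta^{|u|}b^{-2|k|}}{N}\,\Gamma_\kappa.$$
In particular $\Gamma_\kappa\ge0$. Let $M_Q(l)$ be the number of pairs $(a,a')$ of points of $P$ which lie in a common box of shape $(u,l)$, with $a\in Q$. We write $M(l)$ if $Q=[0,1)^s$. When $Q$ is a union of boxes of shape $\kappa$, expanding the product above gives
\begin{equation}\label{pairs}
\rho_\kappa(Q)=\frac{\beta^{|u|}b^{-2|k|}}{(b-1)^{|u|}N^2}\sum_{e\in\{0,1\}^u}(-1)^{|u|-|e|}\,b^{|e|}M_Q(k+e).
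\end{equation}

The upper bounds in the next lemma are essentially those of \cite{Ow98}. The lower bound is obtained by counting pairs, in the spirit of Roth's method \cite{Ro}.

\begin{lem}\label{size}
Let $P$ be a $(t,m,s)$-net. Put $\eta=b^{3t}N^{-3}$ and $K=m-t-s$. Then $v_\kappa=0$ if $|k|+|u|\le m-t$, and
\begin{gather}
v_\kappa\le C\eta\,b^{-2(|\kappa|-K)}1_{|\kappa|\ge K},\qquad v_u\le C\eta\,m^{|u|-1},\label{upper}\\
\sum_{k:\,k_j=n}v_{(u,k)}\le C\eta\,m^{|u|-2}\qquad(|u|\ge2,\ j\in u,\ n\in\NN).\label{layer}
\end{gather}
If $t\le m/(2s)$ and $m\ge4s$, then
\begin{equation}\label{lower}
v_u\ge c\,N^{-3}m^{|u|-1}.
\end{equation}
\end{lem}

\begin{proof}
For $|l|\le m-t$ we have $b^{|l|}M(l)=N^2$. So the sum in \eqref{pairs} vanishes if $|k|+|u|\le m-t$. Otherwise a box of shape $\kappa$ contains at most $b^{t+s}$ points, and $\Gamma_\kappa\le b^{t+s}$. This is the first bound in \eqref{upper}. The second one and \eqref{layer} follow by summation.

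The telescoping identity $b^l1_{\nu\ge l}=1+\sum_{n<l}(b-1)b^n\gamma_n(\nu)$ gives, for $l\in\NN^u$,
$$b^{|l|}M(l)=N^2+N\sum_{\emptyset\ne u'\subset u}\ \sum_{k\in\NN^{u'},\ k<l}(b-1)^{|u'|}b^{|k|}\Gamma_{(u',k)},$$
where $k<l$ is meant in each coordinate. Take $|l|=m+1$, with all $l_j\ge t+1$. The left side is at least $bN^2$, because $M(l)\ge N$. The terms with $u'\ne u$ vanish, because $|k|+|u'|\le m-t$ for them. Hence
$$\sum_{k<l}b^{|k|}\Gamma_{(u,k)}\ge cN.$$
There are at least $cm^{|u|-1}$ such vectors $l$. A given $k$ occurs only if $|k|\le m$, and then for at most $(m+2-|k|)^{|u|-1}\le Cb^{3(m-|k|)}$ of them. Summing over $l$, we obtain $N^3\sum_kb^{-2|k|}\Gamma_{(u,k)}\ge cNm^{|u|-1}$, which is \eqref{lower}.
\end{proof}

\section{The central limit theorem}\label{clt}

In this section $(P_m)$ is a sequence of $(t,m,s)$-nets, not necessarily digital, such that
\begin{equation}\label{H}
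\varepsilon_m:=b^{3t}/m\longrightarrow0.
\end{equation}
We fix a non-constant $f\in\cH$. By Lemma \ref{smooth}, some $g_u$ is not zero. Let $r$ be the largest size of a set $u$ with $g_u\ne0$, and let $\cU$ be the family of sets of size $r$ with $g_u\ne0$. We put
\begin{equation}\label{defV}
V_m=\sum_{u\in\cU}\int g_u(\Pi x)^2\,d\rho_u(x),\qquad\tau_m^2=\EE V_m=\sum_{u\in\cU}v_u\|g_u\|_2^2.
\end{equation}
By \eqref{lower}, for large $m$,
\begin{equation}\label{tau}
\sum_{u\in\cU}v_u\le C_f\tau_m^2,\qquad\eta\,m^{r-2}\le C_f\,\varepsilon_m\tau_m^2.
\end{equation}

Let $R\ge1$ be a fixed integer. Denote by $\cK_u$ the set of frequencies $(u,k)$ such that $\min k_j\ge R$ and $|k|\le2m$. For every $u$ we have
\begin{equation}\label{gap}
\sum_{k:\,(u,k)\notin\cK_u}v_{(u,k)}=o(v_u).
\end{equation}
Indeed the terms with $|k|>2m$ are negligible by \eqref{upper} and \eqref{lower}. The terms with $\min k_j<R$ contribute at most $CR\varepsilon_mv_u$ if $|u|\ge2$, by \eqref{layer}. They vanish for large $m$ if $|u|=1$.

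\subsection{Separation of frequencies}

Let $\cK=\bigcup_{u\in\cU}\cK_u$. Let $g_u^R$ be the function obtained by averaging $g_u$ on the $u$-cubes of order $R$, and let $G=\max_{u\in\cU}\|g_u^R\|_\infty^2$. For $\kappa=(u,k)\in\cK$ we set
$$U_\kappa=\hat I_m(g_u^R\chi_\kappa)=\sum_{B\text{ of shape }\kappa}g_u^R(\Pi B)\,Z_B.$$

We denote by $\EE'$ the conditional expectation given the layers of height $<R$. These layers determine the coefficients $g_u^R(\Pi B)$ and are independent of the $Z_B$. So, conditionally, $U_\kappa$ is a function of the $r$ layers of $\kappa$, centered in each of them, and
\begin{equation}\label{U}
\EE'U_\kappa^2=\int g_u^R(\Pi x)^2\,d\rho_\kappa(x)\le Gv_\kappa.
\end{equation}
We thus have the following separation property:
\begin{equation}\label{sep}
\EE'(U_{\kappa_1}\cdots U_{\kappa_n})=0\ \text{ if some layer belongs to $\kappa_i$ for exactly one $i$.}
\end{equation}

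We say that a quadruple $(\kappa,\kappa',\mu,\mu')\in\cK^4$ is \emph{linked} if:
\begin{enumerate}
\item[(i)] $\kappa$ and $\kappa'$ have a layer in common;
\item[(ii)] each layer which occurs in the quadruple occurs at least twice;
\item[(iii)] $\kappa\cup\kappa'$ and $\mu\cup\mu'$ have a layer in common.
\end{enumerate}
The conditional covariance of $U_\kappa U_{\kappa'}$ and $U_\mu U_{\mu'}$ is zero if (ii) fails, by \eqref{sep}. It is also zero if (iii) fails, by independence. The next lemma shows that linked quadruples are rare. It uses that the frequencies which matter lie near the hyperplane $|\kappa|=K$.

\begin{lem}\label{count}
Assume $r\ge2$. For every $\kappa\in\cK$,
$$\sum\sqrt{v_\mu v_{\mu'}}\le C\eta\,m^{r-2},$$
where the sum is over the $(\kappa',\mu,\mu')$ such that $(\kappa,\kappa',\mu,\mu')$ is linked.
\end{lem}

\begin{proof}
Call a layer \emph{new} if it occurs in the quadruple and does not belong to $\kappa$. There are $3r$ places in $\kappa',\mu,\mu'$. By (ii), the layers of $\kappa$ occupy at least $r$ of them and each new layer occupies at least two. So the number $n$ of new layers is at most $r$. Let $J$ and $J'$ be the sets of new layers of $\mu$ and $\mu'$. Every new layer belongs to $J\cup J'$.

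We fix the coordinate of each place, the places occupied by layers of $\kappa$, and the equalities between the other places. The number of such patterns is bounded. It remains to sum over the heights of the $n$ new layers, which lie in $[0,2m]$. By \eqref{upper},
$$\sqrt{v_\mu v_{\mu'}}\le C\eta\,\omega(|\mu|)\,\omega(|\mu'|),\qquad\omega(h)=b^{-(h-K)}1_{h\ge K}.$$
We have $\omega\le1$ and $\sum_h\omega(h)\le2$. Let us consider two cases.

\smallskip
1) Assume $n\le r-1$. If $n=0$, the contribution is at most $C\eta$. Otherwise we first sum over the height of one new layer, which occurs in $|\mu|$ or $|\mu'|$. The contribution is at most $C\eta m^{n-1}\le C\eta m^{r-2}$.

\smallskip
2) Assume $n=r$. Then each new layer occurs exactly twice. If $J=J'$, then $\mu$ and $\mu'$ both consist of the $r$ new layers, so $\kappa'=\kappa$, which contradicts (iii). If $J$ or $J'$ is empty, then all the new layers occur in $\kappa'$, which contradicts (i).

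So $J$ and $J'$ are nonempty and distinct. By symmetry we may assume that $J\setminus J'$ is nonempty. We sum over the height of a layer in $J\setminus J'$, using $\omega(|\mu|)$, then over the height of a layer in $J'$, using $\omega(|\mu'|)$. There remain $r-2$ heights, and the contribution is at most $C\eta m^{r-2}$.
\end{proof}

\subsection{Approximation of the characteristic function}

\begin{prop}\label{mixture}
Under \eqref{H}, we have $\sigma_m/\tau_m\to1$ and, for every real $\theta$,
$$\EE\exp\Big(i\theta\,\frac{\hat I_m-I}{\tau_m}\Big)-\EE\exp\Big(-\frac{\theta^2}2\,\frac{V_m}{\tau_m^2}\Big)\longrightarrow0.$$
\end{prop}

\begin{proof}
We write $\tau=\tau_m$ and keep $R$ fixed until the last step. The quantity
$$\delta_R=\max_{u\in\cU}\|g_u-g_u^R\|_2/\|g_u\|_2$$
tends to 0 as $R\to\infty$.

\medskip
A) \emph{Removing the low layers.}
Let $T=\sum_{\kappa\in\cK}U_\kappa$. We apply Lemmas \ref{owen} and \ref{smooth} to the function $f-\sum_{\kappa\in\cK}g_u^R\chi_\kappa$. This gives
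$$\|\hat I_m-I-T\|_2^2\le C\sum_{\kappa\in\cK}v_\kappa\|g_u-g_u^R\|_2^2+C\sum_{\kappa\notin\cK}v_\kappa\|g_u\|_2^2.$$
In the last sum, the sets $u\in\cU$ contribute $o(\tau^2)$ by \eqref{gap}. The sets with $|u|<r$ contribute $o(\tau^2)$ by \eqref{upper} and \eqref{tau}. For the other sets $g_u=0$. Hence
\begin{equation}\label{A1}
\|\hat I_m-I-T\|_2\le(C\delta_R+o(1))\,\tau.
\end{equation}

Let $V'=\EE'T^2=\sum_{\kappa\in\cK}\EE'U_\kappa^2$. Since $\Pi x$ is uniform for each $x$, it follows from \eqref{U} and \eqref{gap} that
\begin{equation}\label{A2}
\EE|V_m-V'|\le\sum_{u\in\cU}v_u\|g_u^2-(g_u^R)^2\|_1+o(\tau^2)\le(2\delta_R+o(1))\,\tau^2.
\end{equation}
By \eqref{U} and \eqref{tau} we also have $V'\le C_fG\tau^2$.

\medskip
B) \emph{The multiplicative system, for $r\ge2$.}
In this step and the next, all expectations and norms are conditional on the layers of height $<R$. The bounds are uniform with respect to these layers.

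The \emph{leading layer} of $(u,k)$ is $(j,k_j)$, where $j=\min u$. For each layer $\alpha$, let $\zeta_\alpha$ be the sum of the $U_\kappa/\tau$ over the $\kappa\in\cK$ whose leading layer is $\alpha$. We order the layers of height in $[R,2m]$ by decreasing coordinate, then by increasing height. Then $\zeta_\alpha$ depends only on $\alpha$ and on earlier layers, and it is centered in $\alpha$. So the blocks $\zeta_\alpha$ are martingale differences, and their sum is $T/\tau$. For $Y=\sum\zeta_\alpha^2$ we have $\EE'Y=V'/\tau^2\le C_fG$.

\smallskip
B1) \emph{Third moments.} By \eqref{U}, \eqref{layer} and \eqref{tau}, we have $\|\zeta_\alpha\|_2^2\le C_fG\varepsilon_m$. Lemma \ref{moments} gives
$$\sum_\alpha\EE'|\zeta_\alpha|^3\le C\max_\alpha\|\zeta_\alpha\|_2\sum_\alpha\|\zeta_\alpha\|_2^2\le C_{f,R}\,\varepsilon_m^{1/2}.$$

B2) \emph{Concentration of $Y$.} The variance of $\tau^2Y$ is the sum of the covariances of $U_\kappa U_{\kappa'}$ and $U_\mu U_{\mu'}$, where $\kappa,\kappa'$ have the same leading layer, and so do $\mu,\mu'$. Only linked quadruples contribute. By H\"older's inequality, Lemma \ref{moments} and \eqref{U}, each covariance has modulus at most
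$$CG^2\sqrt{v_\kappa v_{\kappa'}v_\mu v_{\mu'}}\le CG^2(v_\kappa+v_{\kappa'})\sqrt{v_\mu v_{\mu'}}.$$
The definition of a linked quadruple is symmetric in $\kappa,\kappa'$. Therefore Lemma \ref{count} and \eqref{tau} give
$$\|Y-\EE'Y\|_2^2\le CG^2\tau^{-4}\,\eta\,m^{r-2}\sum_{\kappa\in\cK}v_\kappa\le C_{f,R}\,\varepsilon_m.$$

C) \emph{The case $r=1$.}
We take as blocks the individual terms $\zeta_B=g_u^R(\Pi B)Z_B/\tau$ of $T/\tau$. They are centered and independent, since each one depends on its own permutation. If $B$ has shape $(u,k)$ with $k<m-t$, then $Z_B=0$. Otherwise $B$ contains at most $b^t$ points, and $|Z_B|\le b^{t-k}/N\le b^{2t}N^{-2}$.

As $\tau\ge c_fN^{-3/2}$, we get $\max_B\|\zeta_B\|_\infty\to0$. So $\sum\EE'|\zeta_B|^3$ tends to 0. The variance of $Y=\sum\zeta_B^2$ is at most $\sum\EE'\zeta_B^4$, and it tends to 0 too.

\medskip
D) \emph{Conclusion.}
In both cases Lemma \ref{komlos} shows that
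$$\EE'e^{i\theta T/\tau}-e^{-\theta^2V'/(2\tau^2)}\longrightarrow0,$$
uniformly with respect to the low layers. We integrate and use \eqref{A1} and \eqref{A2}. The upper limit of the modulus of the difference in the statement is then at most $C(|\theta|+\theta^2)\delta_R$. As $\EE T^2=\EE V'$ and $\EE V_m=\tau^2$, the same two inequalities give $\limsup|\sigma_m/\tau-1|\le C\delta_R$. Finally we let $R\to\infty$.
\end{proof}

\subsection{Variance and CLT for digital nets}

It remains to understand when the random variance $V_m$ is asymptotically constant. The relevant property of the nets is the following.

\begin{cond}\label{equi}
For every nonempty $u$ and every $u$-cube $Q$, we have $\rho_u(Q)/v_u\to\vol(Q)$ as $m\to\infty$.
\end{cond}

\begin{lem}\label{limitV}
Let $p$ be a probability density on $[0,1)^s$ such that $\rho_u(Q)/v_u\to\int_Qp$ for all $u$-cubes $Q$. If $g\in L^2$ depends only on the variables $x_j$, $j\in u$, then
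$$\frac1{v_u}\int g(\Pi x)^2\,d\rho_u(x)\longrightarrow\int g(\Pi x)^2p(x)\,dx\quad\text{in }L^1(\PP).$$
In particular Condition \ref{equi} implies $V_m/\tau_m^2\to1$ in $L^1(\PP)$.
\end{lem}

\begin{proof}
This is clear if $g$ is constant on the $u$-cubes of some order, because $\Pi$ permutes these cubes. If $g$ is replaced by $\tilde g$, each side changes by at most $\|g^2-\tilde g^2\|_1$ in $L^1(\PP)$. So the general case follows by density. When $p=1$ the limit is $\|g\|_2^2$.
\end{proof}

We call a net \emph{regular} if two boxes of the same shape which both meet the net contain the same number of points. Digital nets are regular, since the nonempty fibres of a linear map are cosets of its kernel. Nets with $t=0$ are regular, since a box with $|k|\ge m$ contains at most one point. The next statement therefore contains the theorem of the introduction, as well as the CLT of Loh under weaker assumptions on $f$.

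\begin{thm}\label{regular}
Let $(P_m)$ be regular $(t,m,s)$-nets with $b^{3t}=o(m)$. Then Condition \ref{equi} holds. For every non-constant $f\in\cH$,
$$\sigma_m^2\sim\sum_{u\in\cU}v_u\|g_u\|_2^2,$$
and $(\hat I_m-I)/\sigma_m$ converges in distribution to $\mathcal N(0,1)$. If $t$ is bounded, $\sigma_m^2$ is of exact order $N^{-3}m^{r-1}$. If in addition the $\partial^uf$ are bounded, the moments of $(\hat I_m-I)/\sigma_m$ converge to those of $\mathcal N(0,1)$.
\end{thm}

\begin{proof}
Let $Q$ be a $u$-cube of order $R$. For large $m$ it contains $N\vol(Q)$ points. By regularity, $M_Q(l)$ is this number multiplied by the common number of points in the occupied boxes of shape $(u,l)$. So $M_Q(l)=\vol(Q)M(l)$.

By \eqref{pairs}, we get $\rho_\kappa(Q)=\vol(Q)v_\kappa$ for $\kappa\in\cK_u$. With \eqref{gap} this proves Condition \ref{equi}. The CLT and the equivalent of $\sigma_m^2$ follow from Proposition \ref{mixture} and Lemma \ref{limitV}. The order of $\sigma_m^2$ is given by Lemma \ref{size}.

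Assume now that $t$ and the $\partial^uf$ are bounded. We have $\hat I_m-I=\sum_BX_B$ in $L^2$, where, for $B$ of shape $\kappa=(u,k)$ with $|u|\le r$,
$$X_B=\frac1N\sum_{a\in P\cap B}D_\kappa f(\Pi a).$$
These variables satisfy the assumptions of Lemma \ref{moments}. If $|k|+|u|\le m-t$, the boxes of shape $(u,(k_j+1)_{j\in u})$ are equally filled, and $X_B=0$. Otherwise $|X_B|\le C_{f,t}\,b^{-|k|}/N$ by Lemma \ref{smooth}. At most $N$ boxes of each shape are occupied. Hence, for $2\le p<\infty$,
$$\|\hat I_m-I\|_p^2\le\frac{C_{f,t,p}}N\sum_{|u|\le r}\ \sum_{|k|\ge K}b^{-2|k|}\le C_{f,t,p}\,N^{-3}m^{r-1}.$$
The normalized error is bounded in every $L^p$, so its moments converge.
\end{proof}

\begin{rems}
1) Take a fixed number $q\ge2$ of independent scramblings. By Theorem \ref{regular}, the Student statistic of the $q$ estimates, centered at $I$, converges to Student's law with $q-1$ degrees of freedom. So the usual confidence interval for scrambled Sobol' points is asymptotically exact, for every non-constant $f\in\cH$.

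2) We give no rate of convergence. The proof does not apply to discontinuous integrands. It uses the independence of all the $\pi_{j,w}$, so it does not apply to linear scrambling either.
\end{rems}

\section{General nets, counterexamples}\label{general}

\subsection{A necessary and sufficient condition}

\begin{thm}\label{nsc}
Let $(P_m)$ be $(t,m,s)$-nets with $b^{3t}=o(m)$.

1) For a non-constant $f\in\cH$, the CLT holds if and only if $V_m/\tau_m^2\to1$ in probability.

2) The CLT holds for all non-constant $f\in\cH$ if and only if Condition \ref{equi} is satisfied. If this condition fails for a set $u$, then the CLT fails for a polynomial $f$ with $\partial^uf\ne0$.
\end{thm}

\begin{proof}
1) By Proposition \ref{mixture}, the CLT is equivalent to $\EE e^{-yV_m/\tau_m^2}\to e^{-y}$ for all $y\ge0$. We conclude by the continuity theorem for Laplace transforms.

2) The condition is sufficient by Lemma \ref{limitV}. Suppose that it fails for $u$. There are an order $R$ and a subsequence along which $\rho_u(Q)/v_u\to p_Q$ for all the $u$-cubes of order $R$, the $p_Q$ being not all equal. Put
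$$\Delta_m(g)=\frac1{v_u}\int g(\Pi x)^2\,d\rho_u(x)-\|g\|_2^2.$$
Let $g_0$ be the indicator function of one of these cubes, say $Q_0$. Since $\Pi^{-1}Q_0$ is a uniformly chosen cube, $\EE|\Delta_m(g_0)|$ has a positive limit along the subsequence, and $|\Delta_m(g_0)|\le1$. Moreover
$$\EE|\Delta_m(g)-\Delta_m(g_0)|\le2\|g^2-g_0^2\|_1.$$
So $\Delta_m(g)$ does not tend to 0 in probability if $g$ is a polynomial in $(x_j)_{j\in u}$ which is close enough to $g_0$ in $L^2$. Let $f(x)$ be the integral of $g$ over $\prod_{j\in u}[0,x_j]$. Then $\cU=\{u\}$ and $g_u=g$, and the CLT fails by 1).
\end{proof}

\subsection{Nets with bounded $t$}

\begin{thm}\label{ex1}
For every prime power $b$ and every $s$, there are an integer $t$, a sequence of $(t,m,s)$-nets and a polynomial $f$ with $\partial_1\cdots\partial_sf\ne0$ for which the CLT fails.

For $b=s=2$ one can take $t=2$ and $f(x)=x_1^2x_2$. The law of $(\hat I_m-I)/\sigma_m$ then converges to
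$$\tfrac12\,\mathcal N\big(0,\tfrac5{12}\big)+\tfrac12\,\mathcal N\big(0,\tfrac{19}{12}\big).$$
\end{thm}

\begin{proof}
There are digital $(t_0,m,s)$-nets $P_m$ with $t_0$ independent of $m$ \cite{Ni}. Let $u=\{1,\dots,s\}$, and write $v(m)$ for the mass $v_u$ of $P_m$. By Lemma \ref{size}, we can fix $L$ such that $v(m-L)\ge2v(m)$ for large $m$.

Let $S=\{x_1<1/b\}$. We form $P_m^*$ with the points of $P_m$ outside $S$ and the points of $P_{m-L}$ in $S$, each of the latter being repeated $b^L$ times. A box of volume $b^{t_0+L+1-m}$ is a disjoint union of boxes of volume at least $b^{t_0+L-m}$, each contained in $S$ or disjoint from $S$. So $P_m^*$ is a $(t_0+L+1,m,s)$-net.

If a box $B$ has $k_1\ge1$, its variable $Z_B$ for $P_m^*$ is that of $P_{m-L}$ when $B\subset S$, and that of $P_m$ otherwise. The shapes with $k_1=0$ are negligible for the three nets, by \eqref{gap}. Let $\rho_u^*$ be the measure of $P_m^*$, and let $Q$ be a $u$-cube of order at least 1. Since $(P_m)$ satisfies Condition \ref{equi},
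$$\rho_u^*(Q)\sim\vol(Q)\,v(m-L)\ \text{ if }Q\subset S,\qquad\rho_u^*(Q)\sim\vol(Q)\,v(m)\ \text{ otherwise.}$$
So Condition \ref{equi} fails for $(P_m^*)$, and Theorem \ref{nsc} applies.

For $b=s=2$ we can take $t_0=0$. Then $M(l)=N\max(1,2^{m-|l|})$, and \eqref{pairs} shows that $\Gamma_{(u,k)}$ depends only on $|k|-m$. Therefore $N^3v(m)/m$ has a limit, which is positive by \eqref{lower}. Thus $v(m-1)/v(m)\to8$, and we can take $L=1$.

Lemma \ref{limitV} applies to $(P_m^*)$ with $p=16/9$ on $S$ and $p=2/9$ outside $S$. For $f=x_1^2x_2$ we have $g_u=2x_1$. The integral of $g_u^2$ is $1/6$ on $S$ and $7/6$ outside $S$. The map $\Pi$ preserves or exchanges the two halves, with probability $1/2$ each. Accordingly $V_m/\tau_m^2$ tends to $5/12$ or to $19/12$, and we conclude by Proposition \ref{mixture}.
\end{proof}

The repeated points can be made distinct by changing their digits of rank larger than $2m+1$. This affects only the frequencies with $|k|>2m$, which are negligible.

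\subsection{Digital nets with large $t$}

\begin{thm}\label{ex2}
Let $b=s=2$, and let $t=t_m$ satisfy $t\le m/4$ and $\liminf2^{3t}/m>0$. There are digital $(t,m,2)$-nets for which the CLT fails for $f(x)=(x_1-\frac12)(x_2-\frac12)$.
\end{thm}

\begin{proof}
Let $q=\lfloor m/2\rfloor$. Let $\phi$ be the permutation $h\mapsto m+1-h$ of $\{1,\dots,m\}$, modified by exchanging its values at $q$ and $q+t$. To $z\in\FF_2^m$ we associate the point with digits $x_{1,h}=z_h$ and $x_{2,h}=z_{\phi(h)}$ for $h\le m$, the other digits being 0. As $\phi(h)\ge m+1-h-t$, a box with $k_1+k_2\le m-t$ prescribes distinct entries of $z$. So these points form a digital $(t,m,2)$-net. Here $\hat I_m-I$ is the sum of the $Z_B$ over all boxes with $u=\{1,2\}$, and $\sigma_m^2=v_u$.

\smallskip
1) \emph{The variance.} Consider a shape $(k_1,k_2)$ with $k_2\ne q-1$. If $k_1+k_2<m-1$, then $\phi(k_2+1)\ge m-k_2>k_1+1$. Changing the entry $z_{\phi(k_2+1)}$ keeps a point $a$ in its box and changes the sign of $\chi_\kappa(\Pi a)$. So $v_\kappa=0$.

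If $k_1+k_2\ge m-1$, a box prescribes all the entries of $z$ except at most two, and $\Gamma_\kappa\le4$. These shapes therefore contribute at most $CmN^{-3}$ to the variance. The shapes with $k_2=q-1$ contribute at most $C\eta$, by \eqref{layer}. Hence $\sigma_m^2\le C(m+2^{3t})N^{-3}$.

\smallskip
2) \emph{A dominant frequency.} Let $\kappa$ be the shape $(k_1,k_2)=(m-q-t,\,q-1)$. Each box of this shape contains $2^{t+1}$ points, and every point of the net satisfies $x_{1,k_1+1}=x_{2,k_2+1}$. Thus
$$W:=\sum_{B\text{ of shape }\kappa}Z_B=\frac{2^{t-3-|\kappa|}}N\Big(\sum_{|w|=k_1}\epsilon_{1,w}\Big)\Big(\sum_{|w|=k_2}\epsilon_{2,w}\Big),$$
where $\epsilon_{j,w}=\pm1$ is the signature of $\pi_{j,w}$. We get $\EE W^2=2^{3t-5}N^{-3}$. By 1), there is $d>0$ such that $\EE W^2\ge d\sigma_m^2$ for large $m$. Since $k_1,k_2\to\infty$, the moments of $W/\|W\|_2$ converge to those of a product of two independent standard normal variables.

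Now $W$ is the conditional expectation of $\hat I_m-I$ given the two layers of $\kappa$. By Jensen's inequality, for every integer $n\ge1$,
$$\liminf_m\ \EE\big((\hat I_m-I)/\sigma_m\big)^{2n}\ge d^n\big((2n-1)!!\big)^2.$$
By Lemma \ref{moments}, the normalized error is bounded in every $L^p$. If the CLT held, the left side would be equal to $(2n-1)!!$. This is impossible for large $n$.
\end{proof}

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{komlos}.}
Let $y=\EE Y$. We put $\zeta'_\alpha=\zeta_\alpha$ if $\sum_{\alpha'<\alpha}\zeta_{\alpha'}^2\le y+1$, and $\zeta'_\alpha=0$ otherwise. We write $S=\sum\zeta_\alpha$, $S'=\sum\zeta'_\alpha$ and $Y'=\sum(\zeta'_\alpha)^2$. Either $Y'=Y$, or $y+1<Y'\le Y$. Therefore
$$|Y'-y|\le|Y-y|,\qquad\PP(S'\ne S)\le\PP(Y>y+1)\le\|Y-y\|_2.$$

1) The $\zeta'_\alpha$ are martingale differences, so they form a multiplicative system. Hence $Q=\prod_\alpha(1+i\theta\zeta'_\alpha)$ has expectation 1. Isolating the last nonzero $\zeta'_\alpha$, we obtain $|Q|^2\le e^{\theta^2(y+1)}(1+\theta^2Y)$. Thus $\|Q\|_2\le C_{\theta,A}$.

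\smallskip
2) The function $\psi(x)=(1+ix)e^{-ix-x^2/2}$ satisfies $|\psi(x)|\le1$ and $|\psi(x)-1|\le C|x|^3$ for all real $x$. Since $Qe^{-\theta^2Y'/2}=e^{i\theta S'}\prod_\alpha\psi(\theta\zeta'_\alpha)$, it follows that
$$\big|e^{i\theta S'}-Qe^{-\theta^2Y'/2}\big|\le C|\theta|^3\sum_\alpha|\zeta_\alpha|^3.$$

3) By $\EE Q=1$ and the Cauchy--Schwarz inequality,
$$\big|\EE\big(Qe^{-\theta^2Y'/2}\big)-e^{-\theta^2y/2}\big|\le\tfrac12\theta^2\|Q\|_2\|Y-y\|_2.$$
The lemma follows from these two bounds and from $|\EE e^{i\theta S}-\EE e^{i\theta S'}|\le2\,\PP(S'\ne S)$. \qed

\end{document}
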